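\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Os}{\mathcal O_*}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Rm}{\mathcal R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ee}{\mathfrak e}
\newcommand{\dd}{\mathfrak d}
\newcommand{\hh}{\mathfrak h}
\newcommand{\leff}{\lambda^{\rm eff}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The magnetic Robin Laplacian at all couplings]{Uniform eigenvalue asymptotics, sharp concentration and diamagnetism for the magnetic Robin Laplacian}
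\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the planar magnetic Laplacian with constant field $H$ and Robin parameter $\beta$. Each eigenvalue is the sum of the de Gennes energy and an eigenvalue of an explicit operator on the boundary, up to an error bounded independently of both $\beta$ and $H$. For $\beta\le0$ we find the exponential rate at which ground states concentrate at the points of maximal curvature, and we compute the derivative of the ground state energy in $H$ with a small relative error, however weak the field. Consequently, for a strongly attractive boundary condition, discs are the only bounded simply connected $C^2$ domains whose ground state energy fails to increase on the whole half-line $H\ge0$.
\end{abstract}
\maketitle

\section{Introduction}

We return to two questions studied by Kachmar in \cite{Ka}. The first is how the curvature of the boundary determines the low energies and the ground states of the magnetic Robin Laplacian. The second is how much diamagnetism survives a strongly attractive boundary condition. The known answers depend on the relative size of the field and the Robin parameter. We give answers that are uniform in the two parameters.

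Throughout, $\Omega\subset\R^2$ is an interior or exterior domain whose boundary is compact, has finitely many components and is at least of class $C^{1,1}$. We write $\nu$ for the outward unit normal, $s$ for the arc-length, $\kappa$ for the curvature (positive for a disc) and $\kappa_{\max}$ for its essential supremum.

\subsection{Eigenvalues and concentration of ground states}

Let $\Ab_0=(-x_2,0)$, $H\ge0$, $\beta\in\R$ and $\Pi=-i\nabla-H\Ab_0$. We denote by $\lambda_n(\beta,H)$ the min-max values of the form
\[
\Q(u)=\int_\Omega|\Pi u|^2\,dx+\beta\int_{\partial\Omega}|u|^2\,ds\,,\qquad u,\ \Pi u\in L^2(\Omega)\,.
\]
The semi-classical form of \cite{Ka}, namely $\|(h\nabla-ib\Ab_0)u\|^2+h^{1+\alpha}\gamma\int_{\partial\Omega}|u|^2$, has min-max values $h^2\lambda_n(\gamma h^{\alpha-1},b/h)$. The main result \cite[Thm.~1.1]{Ka} assumes a $C^3$ boundary, $\gamma<0$ and $\alpha<\frac12$. This means $\beta\to-\infty$ and $H\asymp|\beta|^\varrho$ with $0<\varrho<2$. It states that
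\begin{equation}\label{eq:Ka}
\lambda_1(\beta,H)=-\beta^2+\beta^2e(H/\beta^2)+\beta\kappa_{\max}+o(\beta)\,,
\end{equation}
where $e(x)=x^2/4+\Oo(x^4)$ comes from a truncated perturbation series, and that ground states concentrate near the points of maximal curvature.

Finer results are known in parts of the parameter range.
\begin{itemize}
\item For $H=0$ and $C^3$ boundaries, Pankrashkin and Popoff \cite{PP} obtained an effective boundary operator with remainder $\Oo(1)$.
\item For smooth bounded domains and $\varrho<\frac32$, Fahs \cite{Fa} obtained an effective operator with a remainder of order $|\beta|^{2\varrho-2}$, up to an arbitrarily small power. She deduced a three-term expansion for $\varrho<\frac54$.
\item When $\beta/\sqrt H$ is bounded below, Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV}, continuing \cite{HM,Ka06}, described the spectrum of smooth domains away from the Landau levels modulo $\Oo(1)$. See \cite{BFRV} for a reduction to all orders in this regime.
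\end{itemize}
Three-dimensional domains are studied in \cite{HKR3}. In the plane, we know of no improvement of \cite{Ka} for $\frac32\le\varrho<2$.

Our statements involve the de Gennes operator $-\frac{d^2}{dt^2}+(Ht-\Xi)^2$ in $L^2(\R_+)$, with the condition $\varphi'(0)=\beta\varphi(0)$. We use the following facts from \cite{Ka06}, also collected in \cite[Prop.~1.1]{FLRV}. For $H>0$ and $\beta\in\R$, the lowest eigenvalue has a unique minimum with respect to $\Xi\in\R$. This minimum is non-degenerate, and its value $E=E(\beta,H)$ is smooth and satisfies $E<H$.

From now on $\Xi$ is the minimizer and $\varphi$ is the positive normalized eigenfunction. For $H=0$ and $\beta<0$ we put $E=-\beta^2$, $\Xi=0$ and $\varphi=\sqrt{2|\beta|}\,e^{\beta t}$. Define
\[
\bar t=\int_0^\infty t\varphi^2\,dt\,,\qquad m=\bar t\,\varphi(0)^2\,,\qquad \cc=\tfrac13(1-\beta\bar t\,)\,\varphi(0)^2\,,
\]
and let $\leff_n$ be the $n$-th eigenvalue of
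\[
-m\frac{d^2}{ds^2}-\cc\,\kappa(s)\quad\text{in }L^2(\partial\Omega)\,.
\]

\begin{thm}\label{thm:ev}
For every $n\ge1$ there is a constant $C_n$, depending only on $n$ and $\Omega$, such that
\[
\big|\lambda_n(\beta,H)-E(\beta,H)-\leff_n(\beta,H)\big|\le C_n
\]
for all $\beta\in\R$ and $H>0$, and also for all $\beta<0$ when $H=0$.
\end{thm}

In semi-classical terms, the remainder $o(h^{1+\alpha})$ of \cite{Ka} becomes $\Oo(h^2)$, uniformly in $b$, $\alpha$ and $\gamma$. The bound cannot be replaced by $o(1)$. Indeed, for the unit disc and fixed $H$, Kachmar and Sundqvist \cite{KS} proved that
\begin{equation}\label{eq:KS}
\lambda_1(\beta,H)=-\beta^2+\beta-\tfrac12+{\rm dist}(H/2,\mathbb Z)^2+o(1)\qquad(\beta\to-\infty)\,.
\end{equation}

The large parameter of the problem is
\[
\Lambda=\big(\min(\beta,0)^2+H\big)^{1/2}\,.
\]
For $\beta\le0$ we will see that $m\asymp1$, $\cc\asymp\Lambda$ and $\partial_HE\asymp H/\Lambda^2$. If moreover $H\le\beta^2$, then
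\begin{equation}\label{eq:weak}
\partial_HE=\frac{H}{2\beta^2}\Big(1+\Oo\Big(\frac{H^2}{\beta^4}\Big)\Big),\qquad m=1+\Oo\Big(\frac{H^2}{\beta^4}\Big),\qquad \cc=|\beta|\Big(1+\Oo\Big(\frac{H^2}{\beta^4}\Big)\Big).
\end{equation}
When the boundary is $C^2$, put
\[
V=\kappa_{\max}-\kappa\,,\qquad \eta=\Lambda^{-1/3}+\sup_{|s-s'|\le\Lambda^{-1/3}}|\kappa(s)-\kappa(s')|\,.
\]
Then $\eta\to0$ as $\Lambda\to\infty$, and $\eta\asymp\Lambda^{-1/3}$ for a $C^3$ boundary.

\begin{corollary}\label{cor}
Let $\partial\Omega$ be $C^2$ and fix $n$. As $\Lambda\to\infty$, uniformly in $\beta\le0$ and $H\ge0$,
\[
\lambda_n=E-\cc\,\kappa_{\max}+\Oo(\Lambda\eta)\,.
\]
If $\partial\Omega$ is smooth and $\kappa$ has a unique maximum point $s_0$, with $\kappa''(s_0)<0$, then
\[
\lambda_n=E-\cc\,\kappa_{\max}+(2n-1)\sqrt{m\,\cc\,|\kappa''(s_0)|/2}+\Oo(1)\,.
\]
\end{corollary}

The first formula follows from Theorem~\ref{thm:ev} by testing the boundary operator on functions supported within $\Lambda^{-1/3}$ of a maximum point. The second follows from the standard harmonic approximation in dimension one.

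We turn to the ground states. Let $t(x)={\rm dist}(x,\partial\Omega)$. In a fixed collar $\{t<t_0\}$, let $s(x)$ be the nearest boundary point. For $\eta'\ge0$, let $d_{\eta'}(s)$ be the distance along $\partial\Omega$ from $s$ to $\{V\le\eta'\}$ in the metric $(V-\eta')_+^{1/2}ds$. On a component that does not meet this set we put $d_{\eta'}=1$.

\begin{thm}\label{thm:conc}
Let $\partial\Omega$ be $C^2$, $\beta\le0$ and $H\ge0$, and put $\hbar=\sqrt{m/\cc}\asymp\Lambda^{-1/2}$. There are positive constants $\vartheta,C_0,C,\Lambda_0$, depending only on $\Omega$, such that for $\Lambda\ge\Lambda_0$ ground states exist, and every normalized ground state $u$ has the following properties.
\begin{enumerate}
\item $\displaystyle\int_\Omega e^{2\vartheta\Lambda t(x)}|u|^2\,dx+\int_{\{t<t_0\}}e^{2d_{C_0\eta}(s(x))/\hbar}\,|u|^2\,dx\le C$.
\item Suppose that $\{V=0\}$ is connected, and let $\Gamma_0$ be the boundary component containing it. Put $\Omega_s=\{x:t(x)<t_0,\ |s(x)-s|<\Lambda^{-1/2}\}$. Then, uniformly in $s\in\Gamma_0$,
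\[
\hbar\log\|u\|_{L^2(\Omega_s)}\longrightarrow-d_0(s)\qquad(\Lambda\to\infty)\,.
\]
\end{enumerate}
\end{thm}

For a $C^3$ boundary we have $d_{\eta'}\ge(V-\eta')_+^{3/2}/C$, so (1) gives exponential decay as soon as $\kappa_{\max}-\kappa\gg\Lambda^{-1/3}$. Item (2) shows that the rate in (1) is exact. For smooth boundaries with non-degenerate maxima, optimal decay estimates were obtained in \cite{HKR} when $H=0$ and in \cite{BHR} when $\beta=0$.

\subsection{Diamagnetism}

Formula \eqref{eq:Ka} detects the diamagnetic shift $\lambda_1(\beta,H)-\lambda_1(\beta,0)$ only when $H$ is at least of order $|\beta|^{3/2}$. Even Theorem~\ref{thm:ev} misses it when $H=\Oo(\beta)$. The next result gives the shift, and its derivative, at every field strength.

\begin{thm}\label{thm:dia}
Let $\partial\Omega$ be $C^2$, and suppose that $\kappa$ is not identically equal to $\kappa_{\max}$ on any component of $\partial\Omega$. There are $C,\Lambda_0>0$ such that the following holds.
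\begin{enumerate}
\item If $\beta\le0$, $H>0$ and $\Lambda\ge\Lambda_0$, the one-sided derivatives $\partial_H^\pm\lambda_1$ exist and
\[
\big|\partial_H^\pm\lambda_1(\beta,H)-\partial_HE(\beta,H)\big|\le\frac C\Lambda\,\partial_HE(\beta,H)\,.
\]
\item If $\beta\le-\Lambda_0$, then $H\mapsto\lambda_1(\beta,H)$ is strictly increasing on $[0,\infty)$ and, uniformly in $H>0$,
\[
\lambda_1(\beta,H)-\lambda_1(\beta,0)=\big(E(\beta,H)+\beta^2\big)\big(1+\Oo(\Lambda^{-1})\big)\,.
\]
For $0<H\le\beta^2$ this equals $\frac{H^2}{4\beta^2}\big(1+\Oo(|\beta|^{-1}+H^2\beta^{-4})\big)$.
\end{enumerate}
\end{thm}

Among bounded simply connected domains the hypothesis excludes only discs, and for discs both conclusions fail by \eqref{eq:KS}. The relative error $\Lambda^{-1}$ is optimal when $\kappa_{\max}\ne0$: apply Corollary~\ref{cor} with $H/\beta^2$ equal to a large constant. For the Neumann condition, monotonicity at large fields is due to Fournais and Helffer \cite{FH}, and monotonicity at all fields in the disc to L\'ena and Sundqvist \cite{LS}.

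\begin{rem}
For $\beta\ge\sqrt H\log H$ and $H$ large, Theorem~\ref{thm:ev} says only that $\lambda_n=H+\Oo(1)$. We do not determine the much smaller corrections in that range. Theorems~\ref{thm:conc} and~\ref{thm:dia} are proved for $\beta\le0$ only.
\end{rem}

All three theorems rest on an exact identity, Proposition~\ref{pro:id}. It is obtained by factoring out the transverse profile and integrating the current term by parts. This device comes from the work of Correggi and Rougerie \cite{CR} on surface superconductivity, and the function $(1-k)\phi^2$ below is a linear Robin analogue of their cost function. In the proof of Theorem~\ref{thm:dia} we also use the idea of Fournais and Helffer \cite{FH} of cutting the gauge where the ground state is small.

The letters $C$ and $\vartheta$ denote positive constants independent of $\beta$ and $H$, which may change from line to line. We write $A\asymp B$ if $C^{-1}B\le A\le CB$.

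Section~\ref{sec:aux} treats the one-dimensional operators. Theorems~\ref{thm:ev} and~\ref{thm:conc} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:dia} in Section~\ref{sec:dia}.

\section{Analysis of auxiliary operators}\label{sec:aux}

\subsection{The de Gennes operator}

We rescale by setting
\[
\eps=\Lambda^{-1},\quad g=-\eps\beta,\quad\zeta=\eps^2H,\quad\xi=\eps\Xi,\quad\Theta=\eps^2E,\quad c=\eps\cc,\quad\phi(\tau)=\eps^{1/2}\varphi(\eps\tau)\,.
\]
Then $\max(g,0)^2+\zeta=1$ and $\delta:=\zeta-\Theta>0$. With $p(\tau)=\zeta\tau-\xi$ and $\av{x}=\int_0^\infty x\,\phi^2d\tau$, we have
\[
-\phi''+p^2\phi=\Theta\phi\,,\qquad\phi'(0)=-g\phi(0)\,,\qquad\av1=1\,,\qquad\av p=0\,.
\]
The last relation is the Feynman--Hellmann formula at the minimizer; it gives $\xi=\zeta\av\tau$. Define
\[
w=-\frac{\phi'}\phi,\quad k=\frac2{\phi^2}\int_\tau^\infty p\,\phi^2,\quad W=w-kp,\quad\mu=\frac{(1-k^2)\phi^2}m,\quad\varpi(\tau)=\max_{\tau'\ge\tau}\phi(\tau')^2.
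\]

To include large positive $\beta$, we write $A\lesssim B$ or $A=\Os(B)$ when $|A|\le C(1+|g|)^CB$, and $A\approx B$ when $A\lesssim B\lesssim A$. For $\beta\le0$ we have $0\le g\le1$, and these are ordinary uniform bounds. Put $\tau_1=8(1+|g|)$.

\begin{lem}\label{lem:model}\
\begin{enumerate}
\item $k(0)=0$, $0\le k<1$, $w'=\zeta k$, $m=\av{1-k^2}$ and $c=\av W$.
\item $\varpi\lesssim e^{-(\tau-\tau_1)_+/2}$. For $\chi=(M+\tau)^j$ with $j\ge0$ fixed, uniformly in $M\ge1$,
\begin{equation}\label{eq:tail}
\int_\tau^\infty\chi\varpi\lesssim\frac{\chi(\tau)\varpi(\tau)}{1+\zeta\tau}\,.
\end{equation}
\item $m\approx\delta$, \ $\mu\approx\varpi\,(1+\zeta\tau)^{-2}$ \ and \ $|W|\phi^2\lesssim m\varpi$. In particular $c\lesssim m$.
\item $m\lesssim e^{-g^2}$. Hence every quantity that is $\Os(m)$ is uniformly bounded.
\item If $\beta\le0$, then $\varpi=\phi^2$, \ $\delta\asymp m\asymp c\asymp1$ \ and \ $|p|+k\le C\zeta(1+\tau)$.
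\end{enumerate}
\end{lem}

\begin{proof}
If $\zeta=0$, then $p=k=0$, $w=1$ and $\phi^2=2e^{-2\tau}$, and everything is explicit. Let $\zeta>0$. Then $\phi$ and $\phi'$ decay faster than any exponential.

{\bf Step 1: Identities.} Since $p$ is increasing and $\av p=0$, we have $k(0)=0$ and $k\ge0$. The derivative of $\phi'^2+(\Theta-p^2)\phi^2$ is $-2\zeta p\phi^2$. Therefore
\[
\zeta k=w^2+\Theta-p^2=w'\,,\qquad\text{and at }\tau=0:\quad\xi^2=\Theta+g^2<\zeta+g^2\,.
\]
For $y=w-p$ we compute
\begin{equation}\label{eq:y}
(y\phi^2)'=-(y^2+\delta)\phi^2\,,\qquad\big((1-k)\phi^2\big)'=-2y\phi^2\,.
\end{equation}
Integrating from $+\infty$ gives $y>0$ and then $k<1$. Using $(k\phi^2)'=-2p\phi^2$ and the formulas for $w'$, one also checks that
\[
\big((p-wk)\phi^2\big)'=\zeta(1-k^2)\phi^2\,,\qquad\big((wp-kp^2+\Theta k-\zeta)\phi^2\big)'=3\zeta W\phi^2\,.
\]
Integration over $\R_+$ yields $\av{1-k^2}=\av\tau\phi(0)^2=m$ and $\av W=\frac13(1+g\av\tau)\phi(0)^2=c$.

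{\bf Step 2: Tails.} By Step 1, $w$ is non-decreasing and $\max(g,p)\le w\le g+\zeta\tau$. Thus $-\varpi'/\varpi=2w_+\le2(1+\zeta\tau)$. Moreover
\[
w\ge\tfrac14(1+\zeta\tau)\qquad\text{for }\tau\ge\tau_1\,.
\]
For $\zeta\ge\frac12$ this follows from $w\ge p$ and $\xi\le1+|g|$. For $\zeta<\frac12$ it follows from $w\ge\max(2^{-1/2},\zeta\tau-1)$. Since $\chi(\tau+x)\le(1+x)^j\chi(\tau)$ for $x\ge0$, we obtain \eqref{eq:tail}.

Let $P_1=\int_\tau^\infty\phi^2$ and $P_2=\int_\tau^\infty P_1$. Then
\begin{equation}\label{eq:P}
P_i\approx\varpi\,(1+\zeta\tau)^{-i}\qquad(i=1,2)\,.
\end{equation}
The upper bounds come from \eqref{eq:tail}. For the lower bounds, let $\tau_*\le\tau_1$ be the maximum point of $\phi$. If $\tau\ge\tau_*$, use $\phi(\tau+x)^2\ge\varpi(\tau)e^{-2(1+\zeta\tau)x-x^2}$. If $\tau<\tau_*$, use $P_i(\tau)\ge P_i(\tau_*)$ and $\varpi(\tau)=\varpi(\tau_*)$. As $P_1(0)=1$, we get $\varpi(0)\approx1$, and (2) is proved.

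{\bf Step 3: The size of $1-k$.} The function $y$ decreases, because $y'=\zeta(k-1)$. By \eqref{eq:y},
\[
\int_\tau^\infty y^2\phi^2\le\tfrac12y(1-k)\phi^2\le\tfrac12y\phi^2\,.
\]
Using \eqref{eq:y} again, we find
\[
\delta P_1\le y\phi^2\le2\delta P_1\,,\qquad2\delta P_2\le(1-k)\phi^2\le4\delta P_2\,.
\]
Together with \eqref{eq:P} and $W=y+(1-k)p$, this proves (3). At $\tau=0$ it gives $\phi(0)^2\approx\delta$. For $g<0$, the bound $\phi\ge\phi(0)e^{|g|\tau-\tau^2/2}$ and the normalization give $\phi(0)^2\le Ce^{-g^2}$. This proves (4), which is trivial for $g\ge0$.

{\bf Step 4: The case $\beta\le0$.} Here $w\ge0$, so $\varpi=\phi^2$. Also $\Theta\ge-g^2$, so $\delta\le1$. Comparison with $\beta=0$ gives $\Theta\le\zeta E(0,1)$, where $E(0,1)<1$. The trial function $e^{-g\tau}$ gives $\Theta\le-g^2+\zeta^2/(4g^2)$. We use the first bound for $\zeta\ge\frac12$ and the second for $\zeta<\frac12$, and get $\delta\asymp1$. Hence $m\asymp1$.

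Since $W=(1-k)w+ky\ge(1-k)w\ge0$, we have $c\ge\frac14\int_{\tau_1}^\infty(1-k)\phi^2\ge1/C$. Finally $p=\zeta(\tau-\av\tau)$, and \eqref{eq:tail} gives the bounds on $p$ and $k$.
\end{proof}

\begin{lem}\label{lem:dE}
For $\beta\le0$ and $H>0$ we have $\partial_HE=2\av{p^2}/\zeta\asymp\zeta$. If $H\le\beta^2$, then \eqref{eq:weak} holds.
\end{lem}

\begin{proof}
By the Feynman--Hellmann formula, $\partial_HE=2\av{\tau p}=2\zeta\av{(\tau-\av\tau)^2}$. This variance is comparable to $1$, because $\phi^2\le Ce^{-\tau/2}$. If $H\le\beta^2$, then $g^2\ge\frac12$, and $w'=\zeta k$ gives $0\le w-g\le C\zeta^2(1+\tau)^2$. Hence $\phi^2=2ge^{-2g\tau}\big(1+\Oo(\zeta^2(1+\tau)^3)\big)$. Inserting this in the formulas for $\partial_HE$, $m$ and $c$ gives \eqref{eq:weak}.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

By Lemma~\ref{lem:model}, $\mu$ is a probability density. We write $[v]=\int_0^\infty v\,\mu\,d\tau$.

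\begin{lem}\label{lem:poinc}
Let $\chi=(M+\tau)^j$ with $j\ge0$ fixed. Uniformly in $M\ge1$, for all $v\in H^1_{\rm loc}([0,\infty))$ for which the right side is finite,
\[
\int_0^\infty\chi\varpi\,|v-[v]|^2\,d\tau\lesssim[\chi|v'|^2]\,.
\]
\end{lem}

\begin{proof}
Let $\tilde v=v-v(0)$ and $G=\int_\tau^R\chi\varpi$. Then $\int_0^R\chi\varpi|\tilde v|^2=2\re\int_0^RG\,\overline{\tilde v}\,v'$. By the Cauchy--Schwarz inequality, \eqref{eq:tail} and Lemma~\ref{lem:model}(3),
\[
\int_0^R\chi\varpi|\tilde v|^2\le4\int_0^R\frac{G^2}{\chi\varpi}|v'|^2\lesssim[\chi|v'|^2]\,.
\]
Let $R\to\infty$. To conclude, note that $|[\tilde v]|^2\int\chi\varpi\lesssim M^j\int\varpi|\tilde v|^2\le\int\chi\varpi|\tilde v|^2$.
\end{proof}

\subsection{Hill operators}

The next lemma is a classical bound on band lengths (cf.\ \cite{Mo}). It explains why no flux appears in Theorem~\ref{thm:ev}.

\begin{lem}\label{lem:hill}
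Let $U$ be real, bounded and $L$-periodic. Let $\ell_n(\theta)$ be the $n$-th eigenvalue of $-\frac{d^2}{ds^2}+U$ under the condition $f(s+L)=e^{i\theta}f(s)$. Then $|\ell_n(\theta)-\ell_n(0)|\le2n\pi^2/L^2$.
\end{lem}

\begin{proof}
By symmetry and continuity it suffices to consider $0<\theta<\pi$. Floquet theory shows that $\ell_n(\theta)$ is simple, that the normalized eigenfunction $|f|e^{i\psi}$ has no zero, and that $|\psi(L)-\psi(0)|\le n\pi$. The current $J=|f|^2\psi'$ is constant and $\ell_n'(\theta)=2J$. Since $\int_0^L|f|^{-2}\ge L^2$, we get $|J|\le n\pi/L^2$.
\end{proof}

\section{Analysis of the magnetic Robin Laplacian}\label{sec:main}

\subsection{Boundary coordinates and an exact identity}

Parametrize each boundary component by arc-length, $s\mapsto\mathsf M(s)$, so that $T=\mathsf M'$ satisfies $\det(\nu,T)=1$. Then $\nu'=\kappa T$. Fix $t_0$ so small that $t_0\|\kappa\|_\infty\le\frac12$ and that $x=\mathsf M(s)-t\nu(s)$ defines bi-Lipschitz coordinates on the collar $\{t<t_0\}$. A direct computation gives
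\[
\Ab_0\cdot dx=dS_0-\Big(t-\frac{\kappa t^2}2\Big)ds\,,\qquad S_0=\frac12\int_0^s\det(\mathsf M,T)-\frac t2\det(\mathsf M,\nu)-\frac{x_1x_2}2\,.
\]
Let $\omega=\Os(1)$ be a real measurable function on $\partial\Omega$, to be chosen later. Put $\sigma=\Lambda s$, $\tau=\Lambda t$ and $S=HS_0-\Xi s-\int_0^s\omega$. If $u$ is in the form domain and vanishes for $t\ge t_0$, we define $v$ by
\begin{equation}\label{eq:uv}
u=\Lambda\,e^{iS}\phi(\tau)\,v(\sigma,\tau)\,.
\end{equation}

After one turn around a component, $S$ changes by a constant. So $v$ is \emph{quasi-periodic}: it is multiplied by a fixed number of modulus one. We extend $v$ by zero for $\tau\ge\Lambda t_0$. Integrals in $\sigma$ are taken over one period and summed over the components. Set
\begin{gather*}
a=1-\eps\kappa\min(\tau,\Lambda t_0)\in[\tfrac12,\tfrac32]\,,\qquad\rho(\tau)=\int_0^\tau p\,,\qquad r=\eps(\kappa\rho-\omega)\,,\\
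D=-i\partial_\sigma\,,\qquad Z=a^{-1}(D+r)\,,\qquad X=\partial_\tau+kZ\,.
\end{gather*}
In the collar, $dx=\eps^2a\,d\sigma d\tau$ and $H(t-\kappa t^2/2)-\Xi-\omega=\Lambda(ap+r)$. Consequently
\begin{equation}\label{eq:Pi}
T\cdot\Pi u=\Lambda^2e^{iS}\phi\,(Zv+pv)\,,\qquad-\nu\cdot\Pi u=-i\Lambda^2e^{iS}\partial_\tau(\phi v)\,,\qquad\|u\|^2=\int\av{a|v|^2}\,d\sigma\,.
\end{equation}

\begin{pro}\label{pro:id}
For every $z\in\R$ we have $\Q(u)-(E+\Lambda z)\|u\|^2=\Lambda^2q_z(v)$, where
\[
q_z(v)=\int\Big\langle a|Xv|^2+a(1-k^2)|Zv|^2-\eps(\kappa W+za)|v|^2\Big\rangle\,d\sigma\,.
\]
\end{pro}

\begin{proof}
An integration by parts and the equation for $\phi$ give
\[
\int_0^\infty a|\partial_\tau(\phi v)|^2d\tau-g\phi(0)^2|v(\sigma,0)|^2=\Big\langle a|\partial_\tau v|^2+\big(a(\Theta-p^2)-\eps\kappa w\big)|v|^2\Big\rangle\,.
\]
The tangential term equals $\int\av{a|Zv|^2+ap^2|v|^2}d\sigma+2\av{pI}$, where $I(\tau)=\int a\re(\bar vZv)\,d\sigma$. The operator $D+r$ is symmetric and $\partial_\tau r=\eps\kappa p$. Also $(k\phi^2)'=-2p\phi^2$ and $k(0)=0$. Therefore
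\begin{equation}\label{eq:I}
I'=\int\Big(2a\re(\overline{\partial_\tau v}\,Zv)+\eps\kappa p|v|^2\Big)d\sigma\,,\qquad2\av{pI}=\av{kI'}\,.
\end{equation}
This holds for smooth $v$, and for $v\in H^1$ by density. We add the two contributions and use
\[
|\partial_\tau v|^2+|Zv|^2+2k\re(\overline{\partial_\tau v}\,Zv)=|Xv|^2+(1-k^2)|Zv|^2\,.\qedhere
\]
\end{proof}

\subsection{Reduction to the boundary}

Until the end of the proof of Proposition~\ref{pro:lb}, we assume that
\begin{equation}\label{eq:range}
\Lambda\ge\Lambda_0\qquad\text{and}\qquad|g|\le2\log\Lambda\,,
\end{equation}
with $\Lambda_0$ large. Quantities of size $\Os(\eps^{1/2})$ are then small. To $v$ we attach three functions of $\sigma$:
\[
f=[v]\,,\qquad\ee=m^{-1}\av{a|Xv|^2}+[a|Zv|^2]\,,\qquad\dd=m^{-1}\av{a|Xv|^2}+[a|Zv-Df|^2]\,.
\]
Since $\partial_\tau v=Xv-kZv$ and $\mu\le\phi^2/m$, Lemma~\ref{lem:poinc} gives the first of the following relations. The second follows from the first and from $[aZv]=Df+[rv]$.
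\begin{equation}\label{eq:vf}
\int_0^\infty\varpi|v-f|^2d\tau\lesssim\ee\,,\qquad[aZv]=Df+[r]f+\Os(\eps\,\ee^{1/2})\,.
\end{equation}
Let $K$ be the primitive of $k$ with $[K]=0$, so that $K\lesssim1+\tau$. On quasi-periodic functions of $\sigma$, define
\[
\hh_z(f)=\int\Big(|Df|^2-\eps\,\frac{c\kappa+z}m\,|f|^2\Big)d\sigma\,.
\]
We apply Lemma~\ref{lem:hill} on each component. Whatever the multipliers are, the $n$-th eigenvalue of $\hh_z$ is
\begin{equation}\label{eq:hz}
\eps^2m^{-1}(\leff_n-\Lambda z)+\Oo(\eps^2)\,.
\end{equation}
Note also that $\eps|\leff_n|\le|c|\,\|\kappa\|_\infty+m$ if $\Lambda_0$ is large.

\begin{lem}\label{lem:red}
Let $|z|\le|c|\,\|\kappa\|_\infty+2m$. There is a choice of $\omega=\Os(1)$ such that, for all $v$ as in \eqref{eq:uv} and uniformly in $z$,
\[
\Big|m^{-1}q_z(v)-\hh_z(f)-\int\dd\,d\sigma\Big|\le\frac12\int\dd\,d\sigma+\Os\big(\eps\|Df\|^2+\eps^2\|f\|^2\big)\,.
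\]
\end{lem}

\begin{proof}
Put $G=m^{-1}(\kappa W+za)\phi^2$, so that $m^{-1}q_z(v)=\int\big(\ee-\eps\int G|v|^2d\tau\big)d\sigma$. Lemma~\ref{lem:model} gives $G\lesssim\varpi$ and $\int G\,d\tau=(c\kappa+z)/m+\Os(\eps)$. We choose
\[
\omega=\kappa[\rho]+\int_0^\infty GK\,d\tau\,,\qquad\text{that is,}\qquad[r]=-\eps\int_0^\infty GK\,d\tau\,.
\]
We have $\ee\le2\dd+3|Df|^2$ and $\ee=\dd+2\re(\overline{Df}\,[aZv])-[a]|Df|^2$. By \eqref{eq:vf},
\begin{equation}\label{eq:kin}
\ee=\dd+|Df|^2+2[r]\re(\bar fDf)+\Os(\eps\dd+\eps|Df|^2)\,.
\end{equation}
The function $v_1=v-f+KDf$ satisfies $[v_1]=0$ and $\partial_\tau v_1=Xv-k(Zv-Df)$. So $\int\varpi|v_1|^2d\tau\lesssim\dd$ by Lemma~\ref{lem:poinc}. Writing $|v|^2=|f|^2+2\re\big(\bar f(v_1-KDf)\big)+|v-f|^2$, we find
\[
\eps\int_0^\infty G|v|^2d\tau=\eps\,\frac{c\kappa+z}m|f|^2+2[r]\re(\bar fDf)+\Os\big(\eps^2|f|^2+\eps|f|\dd^{1/2}+\eps\ee\big)\,.
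\]
When we subtract this from \eqref{eq:kin}, the terms containing $\re(\bar fDf)$ cancel. Young's inequality finishes the proof.
\end{proof}

\subsection{Upper bound for the eigenvalues}

For a function $f_0(\sigma)$ of class $H^2$, the function $v_0=f_0-KDf_0$ satisfies $[v_0]=f_0$ and
\begin{equation}\label{eq:v0}
Zv_0-Df_0=a^{-1}\big((1-a)Df_0-KD^2f_0+rv_0\big)\,,\qquad Xv_0=k(Zv_0-Df_0)\,.
\end{equation}
We fix a smooth function $\chi_0(t)$ with values in $[0,1]$, equal to $1$ for $t\le t_0/2$ and to $0$ for $t\ge3t_0/4$.

\begin{pro}\label{pro:ub}
Under \eqref{eq:range}, $\lambda_n\le E+\leff_n+C$.
\end{pro}

\begin{proof}
Take $z=\eps\leff_n$, and $\omega$ as in Lemma~\ref{lem:red}. Let $f_0$ be a normalized element of the span of the first $n$ eigenfunctions of $\hh_z$. By \eqref{eq:hz}, $\hh_z(f_0)\le C\eps^2$. The potential of $\hh_z$ and its first $n$ eigenvalues are $\Os(\eps)$. Hence $\|D^2f_0\|\lesssim\eps$ and $\|Df_0\|\lesssim\eps^{1/2}$. It follows that both expressions in \eqref{eq:v0} are $\Os(\eps(1+\tau)^3)$ in $L^2(d\sigma)$.

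To avoid losing powers of $|g|$, we add a corrector. On the strip $0<\tau<2\tau_1+1$ we solve
\[
(\partial_\tau+D)v_2=-Xv_0
\]
by expanding in eigenfunctions of $D$. For a frequency $\ell\ge0$ we integrate from $\tau=0$, and for $\ell<0$ from the other end. By Young's inequality, the solution operator for this mode has norm at most $\min(2\tau_1+1,|\ell|^{-1})$ in $L^2(d\tau)$. Hence $\|v_2\|_{H^1}\lesssim\eps$. We cut $v_2$ off on $[2\tau_1,2\tau_1+1]$, which preserves this bound, and set
\[
v=\chi_0(\eps\tau)v_0+v_2\,.
\]

For $\tau<2\tau_1$ we have $Xv=k(Z-D)v_2-(1-k)Dv_2$ and $(1-k)^2\phi^2\lesssim m$. For $\tau\ge2\tau_1$ we have $\varpi\lesssim e^{-|g|-\tau/8}$. In particular the errors caused by $\chi_0$ are exponentially small. Therefore
\[
\int\av{a|Xv|^2}d\sigma\lesssim\eps^4+m\eps^2+e^{-|g|}\eps^2\,,\qquad\|f-f_0\|_{H^1}\lesssim\eps\,,\qquad\int[a|Zv-Df|^2]d\sigma\lesssim\eps^2\,.
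\]
By Lemma~\ref{lem:model}(4) and \eqref{eq:range}, this gives $m\int\dd\,d\sigma\le C\eps^2$. Since $\|D^2f_0\|\lesssim\eps$, we also have $\hh_z(f)=\hh_z(f_0)+\Os(\eps^2)$. Lemma~\ref{lem:red} now yields
\[
q_z(v)\le C\eps^2+\Os(m\eps^2)\le C\eps^2\,.
\]
The function $u$ in \eqref{eq:uv} depends linearly on $f_0$, and $\|u\|^2=1+\Os(\eps^{1/2})\ge\frac12$. We conclude by Proposition~\ref{pro:id} and the min-max principle.
\end{proof}

\subsection{Lower bound for the eigenvalues}

\begin{pro}\label{pro:lb}
Under \eqref{eq:range}, $\lambda_n\ge E+\leff_n-C$.
\end{pro}

\begin{proof}
Take $z=\eps(\leff_n-Rm)$, where $R=C_1(1+|g|)^{C_1}$. We choose $C_1$ large, and then $\Lambda_0$ so large that $\eps R\le1$. Lemma~\ref{lem:red} applies with constants independent of $C_1$.

Suppose that $f=[v]$ is orthogonal to the first $n-1$ eigenfunctions of $\hh_z$. By \eqref{eq:hz}, $\hh_z(f)\ge(R-C)\eps^2\|f\|^2$. Moreover $\|Df\|^2\le\hh_z(f)+\Os(\eps)\|f\|^2$. Hence
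\[
m^{-1}q_z(v)\ge\tfrac12\hh_z(f)-\Os(\eps^2)\|f\|^2\ge0\,.
\]
So $\Q(u)\ge(E+\Lambda z)\|u\|^2$ for all $u$ supported in the collar that satisfy $n-1$ linear conditions.

If $u$ vanishes on $\partial\Omega$, then $\Q(u)\ge H\|u\|^2$. Here $H=E+\delta\Lambda^2\ge E+\Lambda z$, because $z\lesssim\delta$. We combine the two bounds by the IMS formula, with a partition of unity that depends only on $\Omega$. This gives $\lambda_n\ge E+\leff_n-Rm-C$. Finally $Rm\le C$ by Lemma~\ref{lem:model}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ev}]
It remains to remove \eqref{eq:range}. Choose $n$ disjoint discs in $\Omega$, with centers $x_j$, and cut-offs $\chi_j$ supported in them and equal to $1$ near $x_j$. The functions $u_j=\chi_je^{-iH(x_{j,2}x_1+(x_1-x_{j,1})(x_2-x_{j,2})/2)}e^{-H|x-x_j|^2/4}$ are truncated Landau ground states, and
\[
\Q(u_j)-H\|u_j\|^2=\int|\nabla\chi_j|^2e^{-H|x-x_j|^2/2}dx\le C\|u_j\|^2\,.
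\]
So $\lambda_n\le H+C$ for all $\beta$ and $H$.

If $\Lambda\le\Lambda_0$, then $\lambda_n\ge\lambda_1(-\Lambda_0,0)$ by the diamagnetic inequality. The numbers $E$, $m$ and $\cc$ are bounded as well, and the claim follows.

Suppose finally that $\Lambda\ge\Lambda_0$ and $\beta\ge\beta_*:=\sqrt H\log H>0$. Then $g\le-2\log\Lambda$, so $\delta$, $m$ and $c$ are $\Oo(\eps^2)$ by Lemma~\ref{lem:model}. Thus $E+\leff_n=H+\Oo(1)$. By monotonicity in $\beta$ and Proposition~\ref{pro:lb}, $\lambda_n(\beta,H)\ge\lambda_n(\beta_*,H)\ge H-C$.
\end{proof}

\subsection{Concentration of ground states near the boundary}

In the rest of the paper, $\partial\Omega$ is $C^2$, $\beta\le0$, $\Lambda$ is large and $\omega=0$. We use Lemma~\ref{lem:model}(5) without further mention. The symbol $\Rm$ stands for any quantity that is $\Oo(e^{-\vartheta\Lambda})$.

By Corollary~\ref{cor},
\begin{equation}\label{eq:z}
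\lambda_1=E+\Lambda z\,,\qquad z=-c\,\kappa_{\max}+\Oo(\eta)\,.
\end{equation}
In particular $\lambda_1\le H-\delta\Lambda^2/2$. By Persson's theorem there is no essential spectrum below $H$, so ground states exist. Let $u$ be a normalized one.

For $\chi=\min(1,\Lambda t)\,e^{\vartheta\Lambda\min(t,R)}$, the function $\chi u$ vanishes on the boundary. Therefore
\[
H\|\chi u\|^2\le\|\Pi(\chi u)\|^2=\lambda_1\|\chi u\|^2+\|u\nabla\chi\|^2\le(\lambda_1+\vartheta^2\Lambda^2)\|\chi u\|^2+C\Lambda^2\,.
\]
Taking $\vartheta$ small and letting $R\to\infty$, we get
\begin{equation}\label{eq:normal}
\|e^{\vartheta\Lambda t}u\|+\eps\,\|e^{\vartheta\Lambda t}\,\Pi u\|_{L^2(\{t>\eps\})}\le C\,.
\end{equation}

From now on, $v$ is the function associated with $\chi_0(t)u$ by \eqref{eq:uv}. The commutator of $\Pi^2$ and $\chi_0$, applied to $u$, has norm $\Rm$ by \eqref{eq:normal}. Polarizing Proposition~\ref{pro:id}, we obtain
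\begin{equation}\label{eq:weakeq}
|q_z(v,\psi)|\le\Rm\,\|\phi\psi\|_{L^2}\qquad\text{for all quasi-periodic }\psi\in H^1_{\rm loc}\,.
\end{equation}
No support condition on $\psi$ is needed, since $v=0$ for $\tau\ge3\Lambda t_0/4$.

\begin{lem}\label{lem:weighted}
For every $j\ge0$,
\[
\int\av{(1+\tau)^j|v|^2}\,d\sigma\le C\,,\qquad\int\big\langle(1+\tau)^j(|\partial_\tau v|^2+|Zv|^2)\big\rangle\,d\sigma\le C\eps\,.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:normal}. Taking $\psi=v$ in \eqref{eq:weakeq} gives $\int\ee\,d\sigma\le C\eps$. Then $\|Df\|^2\le C\eps$ by \eqref{eq:vf}.

Let $\chi=(M+\tau)^j$ and $\mathcal E=\int\av{a\chi(|Xv|^2+(1-k^2)|Zv|^2)}d\sigma$. By Lemma~\ref{lem:poinc}, $\int\av{\chi|v-f|^2}d\sigma\le C\mathcal E$ with $C$ independent of $M$. Take $\psi=\chi(v-f)$, for which
\[
X\psi=\chi Xv+\chi'(v-f)-\chi kZf\,,\qquad Z\psi=\chi(Zv-Zf)\,.
\]
We have $\chi'\le j\chi/M$ and $\int\av{\chi|Zf|^2}d\sigma\le C_M\eps$. So \eqref{eq:weakeq} gives
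\[
\mathcal E\le CM^{-1}\mathcal E+C_M(\eps\mathcal E)^{1/2}\,.
\]
For $M$ large, $\mathcal E\le C\eps$. Since $1-k^2\ge(1+\tau)^{-2}/C$ and $j$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Concentration of ground states near the points of maximal curvature}

We first show that a regularization of $f$ almost solves the effective equation in exponentially weighted norms. Fix $L\ge1$, depending only on $\Omega$, and large enough for the two weights used in the proof of Theorem~\ref{thm:conc} below. A \emph{weight} is a real Lipschitz function $\Psi(s)$ on $\partial\Omega$ with $|\Psi|+|\Psi'|\le L$. Put $\|F\|_\Psi^2=\int e^{2\Psi/\hbar}|F|^2d\sigma$. In this subsection, primes denote derivatives in $s$.

\begin{lem}\label{lem:ode}
There is a smooth quasi-periodic function $F$ with $\|F\|_0\le C$ and
\begin{equation}\label{eq:point}
|F(s)|+\hbar|F'(s)|\le C\|u\|_{L^2(\Omega_s)}\,,
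\end{equation}
such that, for every weight $\Psi$ and on each component separately,
\begin{equation}\label{eq:ode}
\|e^{\Psi/\hbar}\chi_0u\|\le C\|F\|_\Psi+\Rm\,,\qquad\|-\hbar^2F''+VF\|_\Psi\le C\eta\|F\|_\Psi+\Rm\,.
\end{equation}
\end{lem}

\begin{proof}
Take $\psi=e^{2\Psi/\hbar}v$ in \eqref{eq:weakeq}. Note that $|\partial_\sigma\Psi|/\hbar\le C\eps^{1/2}$ and $e^{|\Psi|/\hbar}\le e^{C\sqrt\Lambda}$. The Cauchy--Schwarz inequality and \eqref{eq:vf} give
\begin{equation}\label{eq:cacc}
\|\ee^{1/2}\|_\Psi+\|Df\|_\Psi\le C\eps^{1/2}\|f\|_\Psi+\Rm\,.
\end{equation}
Let $\theta(\sigma)$ be a standard even mollifier of radius $\ell\eps^{-1/2}$, with $0<\ell\le1$, and put $F=\theta*f$. We have $\|f-F\|_\Psi\le C\ell\eps^{-1/2}\|Df\|_\Psi$. We fix $\ell$ so small that $\|f\|_\Psi\le2\|F\|_\Psi+\Rm$. Together with \eqref{eq:vf} and \eqref{eq:cacc}, this proves the first bound in \eqref{eq:ode}.

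Let $\hat\theta=\eps^{1/2}\mathbf 1_{\{|\sigma|\le\eps^{-1/2}\}}$. Then $|D^j\theta|\le C\eps^{j/2}\hat\theta$ for $j\le2$. As $|f|^2\le C\av{a|v|^2}$, we get $\|F\|_0\le C$ and \eqref{eq:point}.

Now fix $\sigma_0$. Let $f_0=\theta(\cdot-\sigma_0)$, extended quasi-periodically, and take $\psi=f_0-KDf_0$. By \eqref{eq:v0},
\[
|X\psi|+|Z\psi-Df_0|\le C\eps(1+\tau)^3\,\hat\theta(\cdot-\sigma_0)\,.
\]
Using \eqref{eq:vf}, we obtain
\[
q_z(v,\psi)=\int\Big(m\,Df\,\overline{Df_0}-\eps(c\kappa+z)f\bar f_0\Big)d\sigma+\Oo\Big(\eps\,\hat\theta*\big(\ee^{1/2}+\eps^{1/2}|f|\big)(\sigma_0)\Big)\,.
\]
On the support of $f_0$ we have $-(c\kappa+z)=cV(\eps\sigma_0)+\Oo(\eta)$, by \eqref{eq:z}. We divide by $\eps c$ and use $\hbar^2=\eps m/c$. Then \eqref{eq:weakeq} gives the pointwise bound
\[
|-\hbar^2F''+VF|\le C\,\hat\theta*(\ee^{1/2}+\eta|f|)+\Rm\,.
\]
Convolution with $\hat\theta$ is uniformly bounded for $\|\cdot\|_\Psi$, so \eqref{eq:cacc} completes the proof.
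\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Write $G=-\hbar^2F''+VF$.

{\bf Step 1: Upper bound.} Let $\Psi=d_{C_0\eta}$. On $\{V\le C_0\eta\}$ we have $\Psi=0$, and $\Psi'=0$ almost everywhere. Elsewhere $V-\Psi'^2\ge C_0\eta$. An integration by parts gives
\[
C_0\eta\big(\|F\|_\Psi^2-\|F\|_0^2\big)\le\int(V-\Psi'^2)e^{2\Psi/\hbar}|F|^2d\sigma\le\re\int e^{2\Psi/\hbar}\bar FG\,d\sigma\le C\eta\|F\|_\Psi^2+\Rm\,.
\]
Here $C$ does not depend on $C_0$. For $C_0$ large we get $\|F\|_\Psi\le C$. With \eqref{eq:ode} and \eqref{eq:normal}, this proves (1). By compactness, $d_{\eta'}\to d_0$ uniformly as $\eta'\to0$. This gives the upper bound in (2).

{\bf Step 2: Lower bound.} Fix $\varsigma\in(0,1)$ and a smooth function $b$ on $\Gamma_0$ with $\sqrt V<b<\sqrt V+\varsigma$. Put $Y=b^2|F|^2+\hbar^2|F'|^2$. Then
\[
Y'=2bb'|F|^2+2(b^2+V)\re(\bar FF')-2\re(\overline{F'}G)\,,
\]
and hence
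\[
\hbar|Y'|\le(2b+C_\varsigma\hbar)Y+2Y^{1/2}|G|\,.
\]
Given $s_1\in\Gamma_0$, let $-\Psi$ be the distance to $s_1$ in the metric $(b+\varsigma)ds$. We integrate the derivative of $e^{2\Psi/\hbar}Y$ along the two arcs that run from the farthest point to $s_1$. This gives
\[
2\hbar\,Y(s_1)\ge\int_{\Gamma_0}e^{2\Psi/\hbar}\Big((2\varsigma-C_\varsigma\hbar)Y-2Y^{1/2}|G|\Big)ds\,.
\]
By \eqref{eq:ode}, $\|G\|_\Psi\le C_\varsigma\eta\|Y^{1/2}\|_\Psi+\Rm$. So, for large $\Lambda$,
\[
2\hbar\,Y(s_1)\ge\varsigma\eps\,\|bF\|_\Psi^2-\Rm\,.
\]

The set $\{V=0\}$ is connected and has length zero in the metric $V^{1/2}ds$. Hence $-\Psi\le d_0(s_1)+C\varsigma$ on a neighborhood of this set that depends only on $\varsigma$. By \eqref{eq:ode} with the weight $0$, we have $\|F\|_0\ge1/C$. By Step~1, all but an exponentially small part of the mass of $F$ lies in that neighborhood. Therefore, for large $\Lambda$ and uniformly in $s_1$,
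\[
\hbar\log Y(s_1)\ge-2d_0(s_1)-C\varsigma\,.
\]
We conclude by \eqref{eq:point}, since $\varsigma$ is arbitrary.
\end{proof}

\section{Analysis of diamagnetism}\label{sec:dia}

We keep the ground state $u$ and the function $v$ of Lemma~\ref{lem:weighted}, and assume the hypothesis of Theorem~\ref{thm:dia}. Since $\zeta$ may be arbitrarily small, even an exponentially small error is harmful unless it carries the right power of $\zeta$. We obtain these powers from the minimality of $u$ with respect to its phase.

\subsection{The current and the transverse profile}

Let $\mathbf j=\re(\bar u\,\Pi u)$ and $\mathbf J=\mathbf j/|u|$, with $\mathbf J=0$ where $u=0$. Almost everywhere,
\begin{equation}\label{eq:polar}
|\Pi u|^2=\big|\nabla|u|\big|^2+|\mathbf J|^2\,.
\end{equation}
Let $\Phi$ be real, bounded and Lipschitz. Testing the eigenvalue equation with $\Phi u$ and taking imaginary parts gives
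\begin{equation}\label{eq:div}
\int_\Omega\mathbf j\cdot\nabla\Phi\,dx=0\,.
\end{equation}
By \eqref{eq:Pi}, in the frame $(T,-\nu)$,
\begin{equation}\label{eq:j}
\chi_0^2\,\mathbf j=\Lambda^3\phi^2\big(\re(\bar vZv)+p|v|^2,\ \im(\bar v\,\partial_\tau v)\big)\,.
\end{equation}

Each boundary component contains a closed arc on which $V>0$. Let $\mathcal N$ be the union of $\{t\ge t_0/2\}$ and the parts of the collar above these arcs. By Theorem~\ref{thm:conc}(1),
\begin{equation}\label{eq:N}
\|(1+|x|)u\|_{L^2(\mathcal N)}\le Ce^{-\vartheta\sqrt\Lambda}\,.
\end{equation}
Fix a Lipschitz function $\chi_*$ that equals $1$ outside $\mathcal N$, vanishes outside the collar, and vanishes near one normal segment above each arc. Once branches of $s$ and $S$ are fixed, $\chi_*s$ and $\chi_*S$ are single-valued Lipschitz functions on $\Omega$.

We call a continuous function $x(\tau)$ \emph{moderate} if $|x|\le C(1+\tau)^C$. Put $N(\tau)=\int|v|^2d\sigma$.

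\begin{lem}\label{lem:profile}
For every moderate $x$, we have $\av{xN}=\av x+\Oo(\eps)$.
\end{lem}

\begin{proof}
Put $x^\sharp=\phi^{-2}\int_\tau^\infty(x-\av x)\phi^2$. It is moderate by \eqref{eq:tail}, and $p^\sharp=k/2$. For $G=N$ or $G=I$, an integration by parts gives
\[
\av{xG}=\av x\av G+\av{x^\sharp G'}\,.
\]
By \eqref{eq:I} and Lemma~\ref{lem:weighted}, it follows that $\av{xI}=\av x\av I+\Oo(\eps)$.

Next take $\psi=(\int_0^\tau x)\,v$ in \eqref{eq:weakeq}. By Lemma~\ref{lem:weighted}, the real part reads $\int\av{ax\re(\bar vXv)}d\sigma=\Oo(\eps)$. Thus $\av{x(N'+2kI)}=\Oo(\eps)$ for every moderate $x$. Since $\av N=1+\Oo(\eps)$, these relations combine to give
\begin{equation}\label{eq:xN}
\av{xN}=\av x-2\av{x^\sharp k}\av I+\Oo(\eps)\,.
\end{equation}

Finally take $\Phi=\chi_*s$ in \eqref{eq:div}. We have $\nabla s=T/a$ and $\|\Pi u\|\le C\Lambda$. So \eqref{eq:j}, \eqref{eq:N} and Lemma~\ref{lem:weighted} give $\av{I+pN}=\Oo(\eps)$. By \eqref{eq:xN} with $x=p$, the left side is
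\[
\av{1-k^2}\av I+\Oo(\eps)=m\av I+\Oo(\eps)\,.
\]
Hence $\av I=\Oo(\eps)$, and \eqref{eq:xN} proves the lemma.
\end{proof}

\begin{pro}\label{pro:FH}
For $H>0$ and $\Lambda$ large, every normalized ground state satisfies
\[
-2\int_\Omega\Ab_0\cdot\mathbf j\,dx=\partial_HE+\Oo(\zeta\eps)\,.
\]
\end{pro}

\begin{proof}
{\bf Step 1: Comparison of phases.} Put
\[
\mathbf U_1=\nabla(\chi_*S)-H\Ab_0\,,\qquad\mathbf U=\Lambda p\,T\,\mathbf 1_{\{t<t_0\}}\,.
\]
Outside $\mathcal N$ we have $\mathbf U_1=\Lambda(p+r/a)T$, with $|p|\le C\zeta(1+\tau)$ and $|r|\le C\eps\zeta(1+\tau)^2$. On $\mathcal N$ we have $|\mathbf U|+|\mathbf U_1|\le CH(1+|x|)$, because $\Xi=H\bar t=\Oo(H)$. By \eqref{eq:normal} and \eqref{eq:N},
\begin{equation}\label{eq:U}
\|\mathbf Uu\|\le C\zeta\Lambda\,,\qquad\|(\mathbf U_1-\mathbf U)u\|\le C\zeta\,.
\end{equation}
The function $|u|e^{i\chi_*S}$ is normalized and belongs to the form domain. The minimality of $u$ and \eqref{eq:polar} give $\|\mathbf J\|\le\|\mathbf U_1u\|$. Set
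\[
\mathbf Y=\mathbf J-|u|\mathbf U\,,\qquad B=\int_\Omega|u|\,\mathbf U\cdot\mathbf Y\,dx\,.
\]
Then \eqref{eq:U} yields
\begin{equation}\label{eq:YB}
\|\mathbf Y\|^2+2B=\|\mathbf J\|^2-\|\mathbf Uu\|^2\le C\zeta^2\Lambda\,.
\end{equation}

{\bf Step 2: Estimate of $B$.} Let $\mathbf y=|v|^{-1}\big(\re(\bar vZv),\im(\bar v\,\partial_\tau v)\big)$, with $\mathbf y=0$ where $v=0$. By \eqref{eq:j}, $\chi_0\mathbf Y=\Lambda^2\phi\,\mathbf y$. Hence
\[
\int\av{a|\mathbf y|^2}d\sigma\le\eps^2\|\mathbf Y\|^2\,,\qquad B=\Lambda^2\av{pI}+\zeta\,\Rm\,\|\mathbf Y\|\,.
\]
We have the identity
\[
|v|^2\re(\overline{\partial_\tau v}\,Zv)=\re(\bar v\,\partial_\tau v)\re(\bar vZv)+\im(\bar v\,\partial_\tau v)\im(\bar vZv)\,,
\]
and $\nabla v=0$ almost everywhere on $\{v=0\}$. Thus $|\re(\overline{\partial_\tau v}\,Zv)|\le(|\partial_\tau v|+|Zv|)\,|\mathbf y|$ almost everywhere. We insert this in \eqref{eq:I}, and use $|p|+k\le C\zeta(1+\tau)$ and Lemma~\ref{lem:weighted}. The result is
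\[
|B|\le C\zeta\Lambda^{1/2}\|\mathbf Y\|+C\zeta^2\Lambda\,.
\]
Together with \eqref{eq:YB}, this gives $\|\mathbf Y\|^2+|B|\le C\zeta^2\Lambda$.

{\bf Step 3: Conclusion.} By \eqref{eq:div}, \eqref{eq:U} and Step~2,
\[
-H\int_\Omega\Ab_0\cdot\mathbf j=\int_\Omega\mathbf U_1\cdot\mathbf j=\|\mathbf Uu\|^2+B+\Oo(\zeta^2\Lambda)=\Lambda^2\av{p^2N}+\Oo(\zeta^2\Lambda)\,.
\]
Lemma~\ref{lem:profile}, applied to $x=p^2/\zeta^2$, shows that the right side is $\Lambda^2\av{p^2}+\Oo(\zeta^2\Lambda)$. We divide by $H/2=\zeta\Lambda^2/2$ and use Lemma~\ref{lem:dE}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dia}}

By \eqref{eq:normal}, $\|\Ab_0u\|\le C$. So $u$ belongs to the form domain for every field $H'\ge0$, and
\begin{equation}\label{eq:conc}
\lambda_1(\beta,H')\le\lambda_1(\beta,H)-2(H'-H)\int_\Omega\Ab_0\cdot\mathbf j\,dx+C(H'-H)^2\,.
\end{equation}
Hence $\lambda_1(\beta,H)-CH^2$ is concave on the interval where $\Lambda$ is large. At points of differentiability, \eqref{eq:conc} forces $\partial_H\lambda_1=-2\int\Ab_0\cdot\mathbf j$. The one-sided derivatives exist everywhere and are limits of such values. Item (1) now follows from Proposition~\ref{pro:FH} and $\partial_HE\asymp\zeta$.

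Let $\beta\le-\Lambda_0$ with $\Lambda_0$ large. Then (1) applies for all $H>0$ and gives $\partial_H^\pm\lambda_1>0$. The function $\lambda_1(\beta,\cdot)$ is continuous at $0$, by \eqref{eq:conc} with $H=0$ and the diamagnetic inequality. So it is strictly increasing on $[0,\infty)$.

We have $0\le E+\beta^2\le H^2/(4\beta^2)$ and $\partial_HE\asymp H/\Lambda^2$. Therefore $E+\beta^2\asymp H^2/\Lambda^2$. Integrating (1) from $0$ to $H$ produces an error of at most
\[
C\int_0^H\frac{H'\,dH'}{(\beta^2+H')^{3/2}}\le\frac{2CH^2}{\Lambda^3}\,,
\]
where we used $\beta^2+H'\ge\Lambda^2H'/H$. This proves the formula in (2). Its form for $H\le\beta^2$ follows from \eqref{eq:weak}.\qed

\end{document}
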